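# A short proof that analytic sequential groups are metrizable or $k_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibakov proved that a countable sequential group has an analytic topology if and only if it is first countable or $k_\omega$. We give a short, self-contained proof whose only tool beyond elementary topology is the Baire category theorem. It uses no transfinite recursion, no embedded sequential fan, and no separate treatment of Fréchet groups.

## 1. Introduction

Topological groups are assumed to be Hausdorff, and hence are regular. A topology on a countable set $G$ is a subset of the compact metrizable space $2^G$. It is *analytic* if it is a continuous image of $\omega^\omega$. A space is *sequential* if every sequentially closed set is closed. It is $k_\omega$ if it has countably many compact subsets $K_n$ such that a set $A$ is closed whenever every $A\cap K_n$ is closed.

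**Theorem** (Shibakov [7, Theorem 1]). *For a countable sequential topological group $G$, the following are equivalent:*

1. *the topology of $G$ is analytic;*
2. *the topology of $G$ is $F_{\sigma\delta}$;*
3. *$G$ is first countable (equivalently, metrizable) or $k_\omega$.*

### Previous work

The substance of the theorem is (1)⇒(3). Todorčević and Uzcátegui [9] proved that analytic Fréchet groups are metrizable. Banakh and Zdomskyy [1] proved that a sequential group of countable $cs^*$-character is metrizable or has an open $k_\omega$-subgroup. After [7], Hrušák and Shibakov [3] obtained (3) for all countable sequential groups from an additional set-theoretic axiom, the Invariant Ideal Axiom.

The only earlier ZFC proof of the theorem that I know is the one in [7]. In the numbering of the arXiv version, it has three parts.

* A tree construction and a recursion of length $\omega_1$ produce countable families that absorb convergent sequences (Lemmas 5 and 6).
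* For non-Fréchet groups, this machinery is used twice (Lemmas 8–10). It is combined with the theorem, cited there from [5], that a sequential non-Fréchet group contains a closed copy of the sequential fan.
* Fréchet groups need a separate argument. This is either the theorem of [9], or a third use of the machinery together with a lemma of Barman and Dow [2] (Lemma 7 and Corollary 2).

### What is new

The contribution of this note is the proof, which makes two simplifications.

The main one is a notion of smallness that requires no fan. Call a closed set $F$ *thin* if some sequence converging to the identity avoids $F^{-1}F$. We show directly that an analytic sequential group is either first countable or has a countable family of thin sets absorbing all convergent sequences. Thinness alone then suffices to finish the proof. Thus the fan theorem and the entire Fréchet case disappear, and neither is cited or reproved along the way.

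The second is that the tree construction and the $\omega_1$-recursion are replaced by one short Baire category argument, Lemma 1.

The proof occupies Sections 2 and 3. Section 4 is a supplement, not needed for the theorem. It derives from the same lemmas the other principal result of [7], that the non-metrizable groups in the theorem have sequential order $\omega_1$.

### Ideas taken from earlier work

The use of difference sets $F^{-1}F$, the compact/noncompact alternative, and the final set of products come from [7, Lemmas 8–10]. A similar product construction is used in [1]. The two alternatives of Lemma 1 are modelled on those in [7] and [3]. Its proof is a kernel argument of a kind that is standard in descriptive set theory; compare [8]. The last paragraph of the proof of Lemma 2 is a short proof of Nyikos's theorem [5] that weakly first countable groups are first countable.

## 2. Three lemmas

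Throughout, $G$ is a countable sequential group with identity $e$. A sequence is *null* if it converges to $e$.

A family $\mathcal F$ of closed sets is *capturing* if every convergent sequence in $G$ is eventually in some member of $\mathcal F$. Constant sequences are allowed, so a capturing family covers $G$. It also determines the topology:

$$
\text{if } A\cap F \text{ is closed for every } F\in\mathcal F,\text{ then } A \text{ is closed.}\tag{$*$}
$$

Indeed, a convergent sequence of points of $A$ is eventually in one of the closed sets $A\cap F$, so its limit is in $A$.

Analyticity is used only through the first lemma.

**Lemma 1.** *Suppose that the topology of $G$ is analytic. Divide the closed subsets of $G$ into "small" and "large" sets, in any way that is invariant under left translations. Then at least one of the following holds:*

* **(a)** *there is a countable family of large sets such that every neighborhood of $e$ contains one of them;*
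* **(b)** *there is a countable capturing family of small sets.*

*Proof.* Let $z\mapsto U_z$ be a continuous map of $\omega^\omega$ onto the topology. For each $x\in G$, the set $\{z:x\in U_z\}$ is clopen. Put $Z=\{z:e\in U_z\}$, and fix a countable base $\mathcal W$ of $Z$.

Call $W\subseteq Z$ *good* if there is a countable family of large sets such that each $\overline{U_z}$, $z\in W$, contains one of them. The union $O$ of the good members of $\mathcal W$ is good. If $O=Z$, then (a) holds by regularity.

Otherwise $P=Z\setminus O$ is a nonempty closed subset of $\omega^\omega$. For each $W\in\mathcal W$ that meets $P$, put

$$
F_W=\bigcap_{z\in W\cap P}\overline{U_z}.
$$

This closed set is small. If it were large, adding it to a family witnessing that $O$ is good would show that $W$ is good, contrary to $W\not\subseteq O$.

Let $(x_i)$ be a null sequence. The closed sets

$$
P_m=\{z\in P: x_i\in U_z\text{ for all }i\ge m\},\qquad m\in\omega,
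$$

cover $P$. By the Baire category theorem, some $P_m$ contains a nonempty set $W\cap P$ with $W\in\mathcal W$. Then $x_i\in F_W$ for all $i\ge m$. Hence the countably many translates $gF_W$ form a capturing family, and (b) holds. ∎

**Definition.** A closed set $F\subseteq G$ is *thin* if there is a null sequence $(c_j)$ with $c_j\notin F^{-1}F$ for all $j$.

Thinness is invariant under left translations, because $(gF)^{-1}(gF)=F^{-1}F$.

**Lemma 2.** *If the topology of $G$ is analytic, then $G$ is first countable or has a countable capturing family of thin sets.*

*Proof.* Apply Lemma 1 with "small" meaning "thin". In case (b) we are done. In case (a), there are closed non-thin sets $F_0,F_1,\dots$ such that every neighborhood of $e$ contains one of them. Put

$$
B_n=\bigcap_{k\le n}F_k^{-1}F_k .
$$

These sets have two properties.

* **(i)** Every null sequence is eventually in each $B_n$. Otherwise a subsequence would show that some $F_k$ is thin. In particular, $e\in B_n$.
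* **(ii)** Every neighborhood $N$ of $e$ contains $B_n$ for all large $n$. To see this, take a neighborhood $U$ of $e$ with $U^{-1}U\subseteq N$, and then $k$ with $F_k\subseteq U$.

By (ii), it suffices to show that each $B_n$ is a neighborhood of $e$. Fix $n$ and put

$$
V=\{x\in G: xB_m\subseteq B_n\text{ for some }m\},
$$

so that $e\in V\subseteq B_n$. Suppose that $V$ is not open. Since $G$ is sequential, there are points $x_k\notin V$ converging to some $x\in V$, say with $xB_m\subseteq B_n$. Choose $b_k\in B_k$ with $x_kb_k\notin B_n$. By (ii), the sequence $(b_k)$ is null, and hence so is $(x^{-1}x_kb_k)$. By (i), we get $x_kb_k\in xB_m\subseteq B_n$ for large $k$, a contradiction. ∎

The last lemma says that any sequence can be pushed off finitely many thin sets by a null perturbation.

**Lemma 3.** *Let $M$ be a finite union of thin sets, and let $(d_i)$ be any sequence in $G$. Then there is a null sequence $(u_i)$ with $d_iu_i\notin M$ for all $i$.*

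*Proof.* We add the thin sets one at a time, starting from $M=\varnothing$ and $u_i=e$. Suppose that $(u_i)$ works for $M$, and let $F$ be thin, as witnessed by $(c_j)$.

Every $x\notin M$ satisfies $xc_j\notin M\cup F$ for all large $j$. Indeed, $xc_j\to x$, so this sequence eventually avoids the closed set $M$. If $x\notin F$, it eventually avoids $F$ for the same reason. If $x\in F$, it avoids $F$ altogether, because $c_j\notin F^{-1}F$.

For each $i$, apply this to $x=d_iu_i$ and choose $j(i)\ge i$ with $d_iu_ic_{j(i)}\notin M\cup F$. The null sequence $(u_ic_{j(i)})$ works for $M\cup F$. ∎

## 3. Proof of the theorem

**(1)⇒(3).** Suppose that the topology of $G$ is analytic and not first countable. By Lemma 2, there is a capturing family $\{T_n:n\in\omega\}$ of thin sets. It covers $G$, so we may assume that $e\in T_0$. Put $M_n=T_0\cup\dots\cup T_n$. The sets $M_n$ also form a capturing family.

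Apply Lemma 1 with "small" meaning "compact". In case (b), $G$ is $k_\omega$ by $(*)$. It remains to rule out case (a). So suppose that $L_0,L_1,\dots$ are closed noncompact sets and that every neighborhood of $e$ contains one of them.

Being countable and noncompact, $L_n$ is not countably compact. As it is also closed, it contains a sequence $(d^n_i)_i$ with no subsequence convergent in $G$. By Lemma 3, there is a null sequence $(u^n_i)_i$ such that

$$
E_n=\{d^n_iu^n_i:i\in\omega\}\quad\text{is disjoint from }M_n .
$$

Since $(u^n_i)_i$ is null, $(d^n_iu^n_i)_i$ has no convergent subsequence either. Thus a convergent sequence of points of $E_n$ takes only finitely many values, and so $E_n$ is closed.

Let $E=\bigcup_nE_n$. For each $k$, the set

$$
E\cap M_k=\bigcup_{n<k}(E_n\cap M_k)
$$

is closed, so $E$ is closed by $(*)$. Also $e\notin E$, since $e$ lies in every $M_n$. Choose a neighborhood $V$ of $e$ with $VV\cap E=\varnothing$. Then choose $n$ with $L_n\subseteq V$, and $i$ with $u^n_i\in V$. Now $d^n_iu^n_i\in VV\cap E$, a contradiction.

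**(3)⇒(2).** A countable compact Hausdorff space is first countable, since its points are $G_\delta$ sets. So in either case of (3) there is a countable family $\mathcal K$ of first countable subspaces such that $U\subseteq G$ is open if and only if $U\cap K$ is open in $K$ for every $K\in\mathcal K$. (If $G$ is first countable, take $\mathcal K=\{G\}$.)

For $x\in K\in\mathcal K$, fix a neighborhood base $\{N_{K,x,j}:j\in\omega\}$ at $x$ in $K$. The topology of $G$ equals

$$
\bigcap_{K\in\mathcal K}\ \bigcap_{x\in K}\ \bigcup_{j\in\omega}\ \{U\subseteq G:\ x\notin U\ \text{ or }\ N_{K,x,j}\subseteq U\}.
$$

Each set in braces is closed in $2^G$, so the topology is $F_{\sigma\delta}$.

**(2)⇒(1).** Every nonempty Borel subset of a Polish space is a continuous image of $\omega^\omega$; see [4]. ∎

## 4. Supplement: sequential order

Put $[A]_0=A$, let $[A]_{\beta+1}$ be the set of limits of sequences in $[A]_\beta$, and take unions at limit ordinals. The *sequential order* of $G$ is the least $\beta\le\omega_1$ such that $[A]_\beta=\overline A$ for all $A\subseteq G$. It is at most $1$ when $G$ is first countable.

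The following result answers a question from [9]. It follows from the theorem together with a result of [6], but Lemmas 2 and 3 also give it directly.

**Corollary** ([7, Corollary 1]). *If the topology of $G$ is analytic and not first countable, then $G$ has sequential order $\omega_1$.*

*Proof.* Take $M_0\subseteq M_1\subseteq\cdots$ as in Section 3. It suffices to show, by induction on $\alpha<\omega_1$, that for all $x\in G$ and $m\in\omega$ there is a set $A$ with

$$
x\in\overline A,\qquad \overline A\cap M_m\subseteq\{x\},\qquad x\notin[A]_\beta\ \text{ for all }\beta<\alpha .
$$

For $\alpha=0$, take $A=\{x\}$.

Let $\alpha>0$. Choose ordinals $\alpha_n<\alpha$ such that every $\beta<\alpha$ satisfies $\beta\le\alpha_n$ for all large $n$. Increasing $m$ if necessary, assume that $x\in M_m$. Lemma 3, applied to the constant sequence $x$, gives points $x_n\notin M_m$ with $x_n\to x$. Let $A_n$ be given by the induction hypothesis for $(\alpha_n,x_n,m+n)$, and put $A=\bigcup_nA_n$. Then $x\in\overline A$, and each $\overline{A_n}$ misses $M_m$.

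The set $Y=\{x\}\cup\bigcup_n\overline{A_n}$ has the same intersection with $M_k$ as the closed set

$$
\{x,x_0,x_1,\dots\}\cup\bigcup_{n<k}\overline{A_n}.
$$

So $Y$ is closed by $(*)$. Hence $\overline A=Y$ and $\overline A\cap M_m=\{x\}$.

Since $x$ lies in no $\overline{A_n}$, it remains to check that $[A]_\beta=\bigcup_n[A_n]_\beta$ for all $\beta<\alpha$. We use induction on $\beta$. The zero and limit cases are immediate, as is the inclusion $\supseteq$.

Suppose that the equality holds for $\beta$ and that $\beta+1<\alpha$. A convergent sequence of points of $[A]_\beta$ is eventually in some $M_k$. For all large $n$ we have $n\ge k$ and $\beta<\alpha_n$, so the set $[A_n]_\beta\subseteq\overline{A_n}\setminus\{x_n\}$ misses $M_k$. The sequence therefore has a subsequence in a single $[A_n]_\beta$, and its limit lies in $[A_n]_{\beta+1}$. ∎

## References

[1] T. Banakh and L. Zdomskyy, *The topological structure of (homogeneous) spaces and groups with countable cs\*-character*, Appl. Gen. Topol. **5** (2004), 25–48.

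[2] D. Barman and A. Dow, *Proper forcing axiom and selective separability*, Topology Appl. **159** (2012), 806–813.

[3] M. Hrušák and A. Shibakov, *Invariant Ideal Axiom*, Forum Math. Sigma **10** (2022); arXiv:2204.03079.

[4] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[5] P. J. Nyikos, *Metrizability and the Fréchet–Urysohn property in topological groups*, Proc. Amer. Math. Soc. **83** (1981), 793–801.

[6] A. Shibakov, *Metrizability of sequential topological groups with point-countable $k$-networks*, Proc. Amer. Math. Soc. **126** (1998), 943–947.

[7] A. Shibakov, *On sequential analytic groups*, Proc. Amer. Math. Soc. **145** (2017), 4087–4096; arXiv:1604.08872.

[8] S. Solecki, *Covering analytic sets by families of closed sets*, J. Symbolic Logic **59** (1994), 1022–1031.

[9] S. Todorčević and C. Uzcátegui, *Analytic $k$-spaces*, Topology Appl. **146–147** (2005), 511–526.
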